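\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,mathrsfs,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Res}{\mathcal{R}}

\title{Regularized Transformation-Optics Cloaking\\ with an Arbitrary Generating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regularized cloak for the Helmholtz equation in $\R^N$, $N\geq2$, is obtained by blowing up a neighborhood $K_\e$ of a compact set $K_0$ and lining it with a lossy layer. Li, Liu, Rondi and Uhlmann proved that, whatever the content, the wave field converges to that of the sound-hard $K_0$, provided that a Sobolev inequality holds outside $K_\e$ uniformly in $\e$. We prove convergence for every compact $K_0$ with connected complement, with no regularity assumption on $K_0$ or $K_\e$. It suffices to add to the layer an absorption whose integral tends to zero, and which depends neither on the frequency nor on the content. Convergence then holds whenever the sound-hard field exists, as a weak solution or by limiting absorption. For every $K_0$ this covers almost all frequencies. As a consequence, we characterize the sets that generate partial cloaks and those that generate full cloaks. If the layer is left unchanged, convergence survives in the mean over frequencies for all scatterers with the Rellich compactness property. However, it may fail at every single frequency, even for a countable $K_0$.
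\end{abstract}

\section{Introduction}

We study approximate invisibility cloaks for the Helmholtz equation that are built by transformation optics \cite{GLU,Leo,PSS}, and we ask which subsets of the virtual space may be blown up in the construction.

Let $N\geq 2$. By a \emph{medium} we mean a pair $(\sigma,q)$ of bounded measurable functions, where $\sigma$ is a real symmetric matrix, $q$ is a complex scalar, and $\sigma\geq\lambda I$, $\Re q\geq\lambda$, $\Im q\geq0$ for some $\lambda>0$. Suppose that $(\sigma,q)=(I,1)$ outside a bounded set. The plane wave $u^i(x)=e^{ikx\cdot d}$, with $k>0$ and $d\in\Sp$, generates a total field $u$ such that $\mathrm{div}(\sigma\nabla u)+k^2qu=0$ and $u-u^i$ is radiating in the sense of Sommerfeld. The far-field pattern $u_\infty$ is defined by
\[
u(r\hat x)=u^i(r\hat x)+r^{-(N-1)/2}e^{ikr}\big(u_\infty(\hat x,d)+O(r^{-1})\big),\qquad r\to\infty .
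\]

A bi-Lipschitz change of variables which is the identity outside a bounded set does not alter $u_\infty$. Hence one may hope to hide a region by making it the image of a set that scatters little. In \cite{KSVW,KOVW,Ngu,LiuSun} this set is a small neighborhood of a point. It was found in \cite{KOVW} that resonant contents can destroy the effect, and that a lossy layer around the content restores it.

Li, Liu, Rondi and Uhlmann \cite{LLRU} replaced the point by a compact \emph{generating set} $K_0\subset\overline{B_R}$ with connected complement. In the virtual space, the content occupies a neighborhood $K_{\e/2}$ of $K_0$ and the lossy layer fills $K_\e\setminus K_{\e/2}$. Their main theorem \cite[Section~3]{LLRU} states that the resulting field $u_\e$ and the field $u$ of the sound-hard $K_0$ satisfy
\begin{equation}\label{eq:goal}
\|u_\e-u\|_{L^2(B_{R+1}\setminus\overline{B_R})}+\|u^\e_\infty-u_\infty\|_{L^\infty(\Sp)}\to0\qquad\text{as }\e\to0^+,
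\end{equation}
uniformly in $d$ and in the content. The main geometric hypothesis is that, for some $p>2$ and $C$ independent of $\e$,
\begin{equation}\label{eq:sob}
\|v\|_{L^p(B_{R+1}\setminus K_\e)}\leq C\|v\|_{H^1(B_{R+1}\setminus K_\e)}\qquad\text{for all }v\in H^1(B_{R+1}\setminus K_\e).
\end{equation}
It is verified there for finite disjoint unions of convex sets and Lipschitz scatterers.

Deng, Liu and Uhlmann \cite{DLU} later obtained cloaks of accuracy $\e^2$ from smooth curves in $\R^3$, and partial cloaks of accuracy $\e$ from flat screens. Uniform Sobolev inequalities also underlie the stability theory for sound-hard scatterers in \cite{MR,LPRX,FR}. In particular, Fornoni and Rondi \cite{FR} prove such inequalities for unions of Lipschitz hypersurfaces that meet without cusps. For a general compact set the situation is quite different. The Neumann Laplacian of a rough bounded domain can have essential, and even absolutely continuous, spectrum \cite{HSS,Sim}; see \cite{HW} for exterior domains. Thus the limit problem itself need not be of Fredholm type.

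In this paper we remove all regularity assumptions on $K_0$ and $K_\e$. First, Theorem~\ref{thm:main} shows that \eqref{eq:goal} holds for every $K_0$, whenever $u$ exists, once an absorption of vanishing integral is added to the layer. The field $u$ exists for almost every $k$, and for every $k$ if $H^1(B_{R+1}\setminus K_0)$ embeds compactly in $L^2$. A layer that satisfies the assumptions of \cite{LLRU} still satisfies them after the addition. Second, under this compactness alone, the far-field patterns for an unchanged lossy layer converge in the mean over $k$ (Theorem~\ref{thm:mean}). Third, the directions from which the device is invisible are the unit vectors of a linear subspace determined by $K_0$. The cloak is full exactly when $K_0$ is removable for $H^1$ (Theorem~\ref{thm:cloak}). Finally, the added absorption cannot be omitted. There is a countable $K_0$ for which a homogeneous layer proposed in \cite{LLRU} fails to cloak at every frequency (Theorem~\ref{thm:counter}). Like the theorem of \cite{LLRU}, our results give no rate of convergence.

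Without \eqref{eq:sob}, small and nearly closed cavities outside $K_\e$ may resonate, as in the classical Helmholtz resonator \cite{Bea}. Absorption inside the cavities would damp them, but only the layer is at our disposal. We therefore sweep the Lebesgue measure of a thin shell around $K_\e$ onto the layer, and show that the swept measure absorbs almost exactly as the shell would, whatever the geometry. This is a penalized form of Poincar\'e's balayage, which we estimate by Stampacchia's method \cite{Sta}. That a boundary term can restore compactness in an arbitrary domain is familiar from the Maz'ya--Friedrichs inequality \cite{Maz}, which is also used in \cite{FR}. The cut-off functions in the layer and the Mosco-type limit are taken from \cite{LLRU}.

Section~2 describes the construction and the limit problem. Section~3 contains the convergence theorems, which are applied to cloaking in Section~4. The counterexamples are in Section~5.

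\section{General construction and the limit problem}

A \emph{scatterer} is a compact set with connected complement. We fix a nonempty scatterer $K_0$ and any Lipschitz function $\tilde d:\R^N\to[0,\infty)$ whose zero set is $K_0$. We put $K_\e=\{\tilde d\leq\e\}$ and assume only that $K_{\e_0}\subset\overline{B_R}$ for some $\e_0,R>0$. For $0\leq\e\leq\e_0$ we write
\[
G=\R^N\setminus K_0,\qquad B=B_{R+1},\qquad \Omega_\e=B\setminus K_\e,\qquad L_\e=K_\e\setminus K_{\e/2}.
\]
For $\e>0$ the set $\Omega_\e$ may be disconnected. As in \cite{LLRU}, we call $K_0$ \emph{regular} if $H^1(\Omega_0)$ embeds compactly in $L^2(\Omega_0)$. Regularity is assumed only where it is stated.

\begin{defin}
A \emph{layer} is a family of media $(\sigma^\e,q^\e)$ on $L_\e$, $0<\e\leq\e_0$, whose bounds may depend on $\e$. Put $n_\e=\e^{-2}\sigma^\e\nabla\tilde d\cdot\nabla\tilde d$. The layer is \emph{insulating} if, for some $\Lambda\geq1$,
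\begin{equation}\label{eq:ins}
\sigma^\e\leq\Lambda I,\qquad \lim_{\e\to0^+}\int_{L_\e}(|q^\e|+n_\e)=0 .
\end{equation}
It is \emph{lossy} if in addition, for some numbers $\tau_\e\to0$,
\begin{equation}\label{eq:lossy}
\Re q^\e\leq\Lambda\,\Im q^\e,\qquad n_\e\leq\tau_\e\,\Im q^\e\qquad\text{a.e. in }L_\e .
\end{equation}
\end{defin}

Every layer satisfying \cite[Assumption~1b)]{LLRU} is lossy in this sense.

\begin{defin}
A \emph{content} consists of an obstacle $O=O_1\cup O_2\cup O_3\subset K_{\e/2}$, a medium $(\sigma,q)$ in $K_{\e/2}\setminus O$, and a source $-h+\mathrm{div}H$ with $h,H\in L^2(K_{\e/2}\setminus O)$. The three disjoint parts of $O$ are as in \cite[Section~2]{LLRU}. They are respectively sound-soft, sound-hard, and of bounded impedance $s$ with $\Re s\leq0\leq\Im s$. The content belongs to the class $\mathscr C(E)$ if $\int(\Im q)^{-1}|h|^2\leq E$ and
\[
\text{either}\quad H=0,\qquad\text{or}\quad \int\sigma^{-1}H\cdot\overline H\leq E\ \text{ and }\ \Re q\leq E\,\Im q .
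\]
\end{defin}

These classes cover both Assumptions~1c) and 2c) of \cite{LLRU}. Each of them contains all contents without sources.

We pose the scattering problems in $B$. Let $T_k:H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$ be the Dirichlet-to-Neumann map for radiating solutions outside $B$. Let $\F v$ be the far-field pattern of the radiating solution with boundary values $v|_{\partial B}$, and let $\|\F v\|$ be its norm in $L^2(\Sp)$. All pairings below are bilinear.

We use the following standard facts, which come from separation of variables; see \cite{CK,McL,Ned}. The map $\F$ is compact on $H^{1/2}(\partial B)$. The map $T_k$ is symmetric, and it extends holomorphically to a neighborhood of $\{\Re k>0,\ \Im k\geq0\}$. For $\Im k>0$ it is the Dirichlet-to-Neumann map for $H^1$ solutions. For $k>0$,
\begin{equation}\label{eq:T}
\Re\langle T_kv,\bar v\rangle\leq0,\qquad \Im\langle T_kv,\bar v\rangle=k\|\F v\|^2 .
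\end{equation}

Fix a real $\psi\in C_c^\infty(B)$ equal to $1$ near $\overline{B_R}$, and put
\[
f_{k,d}=(\Delta+k^2)\big((1-\psi)e^{ikx\cdot d}\big)\in C_c^\infty(B\setminus\overline{B_R}).
\]
If $v$ is a radiating solution outside $\overline{B_R}$, Green's formula for the far-field pattern gives
\begin{equation}\label{eq:far}
\Big|\int f_{k,d}\,v\Big|=2k(2\pi/k)^{(N-1)/2}\,|\F v(-d)| .
\end{equation}
In particular, the second term in \eqref{eq:goal} is controlled by the first.

To a total field $u$ we associate the \emph{reduced field} $\hat u=u-(1-\psi)u^i$, so that $u_\infty=\F\hat u$. Let $(\sigma,q)$ be given by the content in $K_{\e/2}$, by the layer in $L_\e$, and by $(I,1)$ elsewhere. The virtual scattering problem for $u_\e$ reads
\begin{equation}\label{eq:virt}
\int_{B\setminus O}(\sigma\nabla\hat u_\e\cdot\nabla\phi-k^2q\hat u_\e\phi)-\int_{\partial O_3}s\hat u_\e\phi-\langle T_k\hat u_\e,\phi\rangle=\int\big((f_{k,d}+h)\phi+H\cdot\nabla\phi\big),
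\end{equation}
where $\hat u_\e$ and the test functions $\phi$ lie in $H^1(B\setminus O)$ and vanish on $\partial O_1$. For the admissible configurations of \cite{LLRU} there is exactly one solution. Our estimates apply to any solution.

If $O=\emptyset$ and $\Im q>0$ in $K_\e$, the problem is always well posed, by the Fredholm alternative. Indeed, taking imaginary parts shows that a solution of the homogeneous problem vanishes in $K_\e$ and outside $B$. It is then a compactly supported solution of $\Delta u+k^2u=0$ in $\R^N$, hence zero.

In the main theorem the content enters only through the next estimate.

\begin{lem}\label{lem:power}
Suppose that $\Re q\leq\Lambda\Im q$ in $L_\e$ and that the content is in $\mathscr C(E)$. Then
\begin{equation}\label{eq:power}
\int_{L_\e}\Im q\,|\hat u_\e|^2\leq P\big(1+\|\hat u_\e\|_{L^2(\Omega_\e)}\big),
\end{equation}
where $P$ depends only on $E$, $\Lambda$, $\psi$ and a compact subinterval of $(0,\infty)$ containing $k$.
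\end{lem}

\begin{proof}
Put $x=\|\hat u_\e\|_{L^2(\Omega_\e)}$, $\alpha^2=k^2\int_{B\setminus O}\Im q|\hat u_\e|^2$ and $\beta^2=\int_{B\setminus O}|\sqrt\sigma\nabla\hat u_\e|^2$. Take $\phi=\overline{\hat u_\e}$ in \eqref{eq:virt}. The imaginary part gives $\alpha^2\leq C(x+\alpha+\beta)$. If $H=0$, the term $\beta$ is absent and we are done. Otherwise $\Re q\leq C\Im q$ in $K_\e\setminus O$, and the real part gives $\beta^2\leq C(x^2+\alpha^2+x+\alpha+\beta)$. Hence $\alpha+\beta\leq C(1+x)$, and then $\alpha^2\leq C(1+x)$.
\end{proof}

We turn to the sound-hard problem. Set
\[
a_0(v,\phi)=\int_{\Omega_0}(\nabla v\cdot\nabla\phi-k^2v\phi)-\langle T_kv,\phi\rangle .
\]
We call $u$ a \emph{weak solution} for $K_0$ if $\hat u\in H^1(\Omega_0)$ and $a_0(\hat u,\phi)=\int f_{k,d}\phi$ for all $\phi\in H^1(\Omega_0)$. There is at most one, by \eqref{eq:T}, Rellich's lemma and the connectedness of $G$. For general $K_0$ we also use limiting absorption. Let $A$ be the nonnegative Neumann Laplacian in $L^2(G)$, with form domain $H^1(G)$, and let $\Res(z)=(A-z)^{-1}$.

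\begin{defin}
A number $k>0$ is \emph{nonexceptional} if, for each compact $Q\subset G$, the operators $\chi_Q\Res(k^2+i\gamma)\chi_Q$ converge in norm as $\gamma\to0^+$. The \emph{sound-hard field} is then $u=(1-\psi)u^i+\Res(k^2+i0)f_{k,d}$.
\end{defin}

By interior estimates and the continuity of $T_k$ in $k$, this field solves the Helmholtz equation in $G$, and $u-u^i$ is radiating. The following is a standard consequence of abstract scattering theory.

\begin{prop}\label{prop:lap}
For every scatterer, almost every $k$ is nonexceptional, and for almost every $k$ the limits exist nontangentially. If $K_0$ is regular, every $k$ is nonexceptional and the sound-hard field is the weak solution.
\end{prop}

\begin{proof}
The Birman--Entina theorem states that, for a self-adjoint $A$ and a Hilbert--Schmidt operator $Z$, the function $Z\Res(z)Z^*$ has nontangential limits in Hilbert--Schmidt norm at almost every real point; see \cite[Chapter~6, \S1]{Yaf} and \cite{Nab}. By interior elliptic regularity, $Z=\chi_Q(A+1)^{-m}$ is Hilbert--Schmidt for an integer $m>N/4$. Now use the identity
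\[
\Res(z)=\sum_{l=1}^{2m}(z+1)^{l-1}(A+1)^{-l}+(z+1)^{2m}(A+1)^{-m}\Res(z)(A+1)^{-m}
\]
and exhaust $G$ by countably many $Q$. If $K_0$ is regular, $a_0$ is a compact perturbation of a coercive form. By uniqueness it is invertible at every $k>0$, and therefore at nearby complex $k$, with continuous inverse.
\end{proof}

\section{Analysis in the virtual space}

In the five lemmas of this section $(\sigma^\e,q^\e)$ is a lossy layer. We put $X_0=H^1(\Omega_0)$, with norm $\|\cdot\|_0$. For $\e>0$ we let $X_\e$ be the space of $v\in H^1(B)$ that vanish a.e. in $K_{\e/2}$, and we set
\begin{align*}
\|v\|_\e^2&=\|v\|^2_{H^1(\Omega_\e)}+\int_{L_\e}\big(|\sqrt{\sigma^\e}\nabla v|^2+|q^\e||v|^2\big),\\
a_\e(v,\phi)&=\int_{\Omega_\e}(\nabla v\cdot\nabla\phi-k^2v\phi)+\int_{L_\e}(\sigma^\e\nabla v\cdot\nabla\phi-k^2q^\e v\phi)-\langle T_kv,\phi\rangle .
\end{align*}
The dual norm is denoted by $\|\cdot\|_*$, and a function $f$ is identified with $\phi\mapsto\int f\phi$. The cut-off $\zeta=\min\{1,(4\tilde d/\e-3)_+\}$ vanishes on $K_{3\e/4}$, equals $1$ on $\Omega_\e$, and satisfies
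\begin{equation}\label{eq:zeta}
|\sqrt{\sigma^\e}\nabla\zeta|^2\leq16\,n_\e\leq16\,\tau_\e\Im q^\e\qquad\text{in }L_\e.
\end{equation}

\subsection{Sweeping a shell onto the layer}

\begin{lem}\label{lem:sweep}
Let $0<\e<\rho\leq\e_0$ and $S=K_\rho\setminus K_\e$. There is $\mu\in L^\infty(L_\e)$ with $\mu\geq0$ and $\int\mu\leq|S|$ such that
\[
\Big|\int_Sv\phi-\int_{L_\e}\mu v\phi\Big|\leq C_0|S|^{1/(2N)}\|v\|_\e\|\phi\|_\e\qquad\text{for all }v,\phi\in X_\e .
\]
The constant $C_0$ depends only on $N$ and $R$.
\end{lem}

\begin{proof}
We use the following form of Stampacchia's estimate. Let $F\subset B$ and $\lambda>0$, and let $z\in H^1(B)$ be nonnegative. Then
\begin{equation}\label{eq:stamp}
\lambda\|(z-t)_+\|_{H^1(B)}^2\leq\int_F(z-t)_+\ \text{ for all }t\geq0\quad\Longrightarrow\quad z\leq c_0\lambda^{-1}|F|^{1/N},
\end{equation}
with $c_0=c_0(N,R)$. Indeed, with $2/p=1-3/(2N)$, the Sobolev and H\"older inequalities in $B$ give
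\[
(t'-t)\,|\{z>t'\}|^{1/p}\leq C\lambda^{-1}|F|^{1/N}|\{z>t\}|^{1/p+1/(2N)}\qquad(t'>t),
\]
and the iteration lemma \cite[Lemme~4.1]{Sta} applies.

Let $\sigma=\sigma^\e$ in $L_\e$ and $\sigma=I$ elsewhere, so that $\sigma\geq\lambda_\e I$ for some $\lambda_\e\in(0,1]$. For $M\geq1$ let $w_M\in H^1(B)$ solve
\begin{equation}\label{eq:wM}
\int_B\sigma\nabla w_M\cdot\nabla g+\int_{\Omega_\e}w_Mg+M\int_{K_\e}w_Mg=\int_Sg\qquad\text{for all }g\in H^1(B).
\end{equation}
Testing with the negative part of $w_M$ shows that $w_M\geq0$. Testing with $w_M$ shows that $\|w_M\|_{H^1(B)}$ and $M\int_{K_\e}w_M^2$ are bounded in $M$. Along a sequence $M\to\infty$, therefore, $w_M$ converges weakly in $H^1(B)$ and strongly in $L^2(B)$ to a function $w_\infty$ that vanishes a.e. in $K_\e$.

If $g$ vanishes a.e. in $K_\e$, so does $\nabla g$, and we obtain $\int_B(\nabla w_\infty\cdot\nabla g+w_\infty g)=\int_Sg$. The choice $g=(w_\infty-t)_+$ and \eqref{eq:stamp} give
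\[
w_\infty\leq b:=c_0|S|^{1/N}.
\]
Since $b>0$, the measure of $F_M=\{w_M>2b\}$ tends to zero along the sequence. By \eqref{eq:wM}, the function $z=(w_M-2b)_+$ satisfies the hypothesis of \eqref{eq:stamp} with $\lambda=\lambda_\e$ and $F=F_M$. Thus we can fix $M$ so large that $w:=w_M\leq3b$. Note that this bound does not involve $\lambda_\e$.

Put $\mu=Mw|_{L_\e}$. The choice $g=1$ gives $\int\mu\leq|S|$. By truncation it suffices to consider bounded $v,\phi\in X_\e$. Let $J(v)=\|v\sqrt\sigma\nabla w\|_{L^2(B)}$. The choice $g=w|v|^2$ gives
\[
J(v)^2\leq6b\,J(v)\|v\|_\e+3b\|v\|_\e^2,
\]
so that $J(v)\leq C\sqrt b\,\|v\|_\e$ with $C=C(N,R)$. Finally, the choice $g=v\phi$ gives
\[
\int_Sv\phi-\int_{L_\e}\mu v\phi=\int_B\sigma\nabla w\cdot(v\nabla\phi+\phi\nabla v)+\int_{\Omega_\e}wv\phi .
\]
The right-hand side has modulus at most $J(v)\|\phi\|_\e+J(\phi)\|v\|_\e+3b\|v\|_\e\|\phi\|_\e$.
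\end{proof}

\subsection{Stability}

For $j\geq1$ put $I_j=[1/j,j]$ and $\eta_j=1/(8j^2)$. Since $|K_\rho\setminus K_0|\to0$ as $\rho\to0^+$, we can choose $\rho_j\in(0,\e_0]$ decreasing to zero such that
\[
S_j=K_{\rho_j}\setminus K_0\qquad\text{satisfies}\qquad C_0|S_j|^{1/(2N)}\leq\eta_j .
\]
We write $D_j=\Omega_{\rho_j}$, so that $\Omega_0$ is the disjoint union of $S_j$ and $D_j$. For $0<\e<\rho_j$, Lemma~\ref{lem:sweep} provides $\mu_{\e,j}$ with
\begin{equation}\label{eq:film}
\Big|\int_{S_j\setminus K_\e}v\phi-\int_{L_\e}\mu_{\e,j}v\phi\Big|\leq\eta_j\|v\|_\e\|\phi\|_\e,\qquad v,\phi\in X_\e .
\end{equation}

In $D_j$ the field is controlled by unique continuation. For $v\in H^1(\Omega_\delta)$, let $r_\delta(v)$ be the supremum of $|a_0(v,\phi)|$ over those $\phi$ in the unit ball of $H^1(B)$ that vanish near $K_\delta$.

\begin{lem}\label{lem:uc}
For each $j$ there are $\delta_j\in(0,\rho_j)$ and $C_j\geq1$ such that, for $k\in I_j$ and $v\in H^1(\Omega_{\delta_j})$,
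\[
\|v\|^2_{L^2(D_j)}\leq\eta_j\|v\|^2_{H^1(\Omega_{\delta_j})}+C_j\big(\|\F v\|^2+r_{\delta_j}(v)^2\big).
\]
\end{lem}

\begin{proof}
Otherwise there are $k_n\in I_j$ and $v_n\in H^1(\Omega_{1/n})$ with $\|v_n\|_{L^2(D_j)}=1$ and $\|v_n\|^2_{H^1(\Omega_{1/n})}\leq1/\eta_j$, such that $\|\F v_n\|+r_{1/n}(v_n)\to0$. Along a subsequence, $k_n\to k$ and $v_n\rightharpoonup v$ in every $H^1(\Omega_\delta)$, $\delta>0$. Multiplying by a Lipschitz function equal to $1$ on $D_j$ and to $0$ on $K_{\rho_j/2}$, and using compactness in $B$, we get $\|v\|_{L^2(D_j)}=1$. But $v$ extends to a radiating solution in $G$ with zero far-field pattern. As $G$ is connected, $v=0$.
\end{proof}

We set $\gamma_j=\eta_j/C_j$ and introduce the damped forms
\[
a_{0,j}(v,\phi)=a_0(v,\phi)-ik^2\gamma_j\int_{S_j}v\phi,\qquad
a_{\e,j}(v,\phi)=a_\e(v,\phi)-ik^2\gamma_j\int_{L_\e}\mu_{\e,j}v\phi .
\]
The second corresponds to the layer $(\sigma^\e,q^\e+i\gamma_j\mu_{\e,j})$. From now on, $C$ denotes constants that may depend on $\Lambda$ and on a compact interval containing $k$, but not on $j$ or $\e$.

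\begin{lem}\label{lem:stab}
Let $k\in I_j$, $0\leq\e\leq\delta_j$ and $v\in X_\e$. Put $\alpha=|a_{\e,j}(v,\bar v)|$. Let $r$ be the norm of $a_{\e,j}(v,\cdot)$ on the test functions that vanish near $K_{\delta_j}$. Then
\begin{equation}\label{eq:stab1}
\gamma_j\|v\|_\e^2\leq C(\alpha+r^2),\qquad \gamma_j\|v\|^2_{L^2(D_j)}\leq C\eta_j(\alpha+r^2).
\end{equation}
In particular,
\begin{equation}\label{eq:stab2}
\gamma_j\|v\|_\e\leq C\|a_{\e,j}(v,\cdot)\|_* .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:T}, all terms in $\Im a_{\e,j}(v,\bar v)$ have the same sign. Hence $\|\F v\|^2\leq C\alpha$. If $\e=0$, we also get $\gamma_j\int_{S_j}|v|^2\leq C\alpha$, and so $r_{\delta_j}(v)\leq r+C\sqrt\alpha$. If $\e>0$, we get $\int_{L_\e}(\Im q^\e+\gamma_j\mu_{\e,j})|v|^2\leq C\alpha$, while $r_{\delta_j}(v)=r$. In both cases, by \eqref{eq:film} and Lemma~\ref{lem:uc},
\begin{equation}\label{eq:two}
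\|v\|^2_{L^2(S_j\setminus K_\e)}\leq\eta_j\|v\|_\e^2+\frac{C\alpha}{\gamma_j},\qquad
\|v\|^2_{L^2(D_j)}\leq\eta_j\|v\|^2_\e+\frac{C\eta_j}{\gamma_j}(\alpha+r^2).
\end{equation}
The real part of $a_{\e,j}(v,\bar v)$, together with \eqref{eq:T} and \eqref{eq:lossy}, gives
\[
\|v\|_\e^2\leq(1+k^2)\|v\|^2_{L^2(\Omega_\e)}+C\alpha .
\]
Since $2\eta_j(1+k^2)\leq1/2$, the first inequality in \eqref{eq:stab1} follows. Inserting it in \eqref{eq:two} gives the second. For \eqref{eq:stab2}, use $\alpha\leq\|a_{\e,j}(v,\cdot)\|_*\|v\|_\e$, $r\leq\|a_{\e,j}(v,\cdot)\|_*$ and $\gamma_j\leq1$.
\end{proof}

As $a_{0,j}$ is symmetric, \eqref{eq:stab2} shows that it defines an isomorphism $A_j$ of $X_0$ onto its dual. This isomorphism depends continuously on $k\in I_j$.

\subsection{Approximate solutions}

In the next two lemmas $j$ is fixed. The symbol $o(1)$ refers to $\e\to0^+$, and it is uniform in all the data allowed in the statement.

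\begin{lem}\label{lem:cons}
Let $k\in I_j$, let $f\in L^2(D_j)$ have norm at most $j$, and let $w=A_j^{-1}f$. There is $W\in X_\e$ such that
\[
\|W-w\|_{H^1(\Omega_\e)}=o(1),\quad \|W\|_\e\leq\|w\|_0+o(1),\quad \|a_{\e,j}(W,\cdot)-f\|_*\leq k^2\gamma_j\eta_j\|w\|_0+o(1).
\]
\end{lem}

\begin{proof}
The restriction $X_0\to L^2(D_j)$ is compact, so the functions $w$ form a relatively compact subset of $X_0$. Bounded functions are dense in $X_0$. For a bounded $y\in X_0$ we have $\zeta y\in X_\e$ and, by \eqref{eq:ins},
\begin{equation}\label{eq:mosco}
\int_{L_\e}\big(|\sqrt{\sigma^\e}\nabla(\zeta y)|^2+|q^\e||\zeta y|^2\big)\leq2\Lambda\int_{L_\e}|\nabla y|^2+\|y\|_\infty^2\int_{L_\e}(32n_\e+|q^\e|)\to0 .
\end{equation}
Using finer and finer finite nets of bounded functions, we can therefore choose $W=\zeta y$ such that both $\|y-w\|_0$ and the left-hand side of \eqref{eq:mosco} are $o(1)$. This proves the first two assertions.

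Let $a'$ be the form $a_{0,j}$ with its volume integrals restricted to $\Omega_\e$. We claim that
\begin{equation}\label{eq:claim}
\sup\Big\{\Big|a'(w,\phi)-\int f\phi\Big|:\ \|\phi\|_{H^1(\Omega_\e)}\leq1\Big\}=o(1).
\end{equation}
Take any sequences $\e_n\to0$, $k_n$, $f_n$ and $\phi_n$. We may assume that $k_n\to k$, $f_n\rightharpoonup f$ and $w_n\to w=A_j^{-1}f$ in $X_0$. We may also assume that the extensions by zero of $(\phi_n,\nabla\phi_n)$ converge weakly in $L^2(\Omega_0)$. The limit has the form $(\phi,\nabla\phi)$ with $\phi\in X_0$, because each compact subset of $\Omega_0$ eventually lies in $\Omega_{\e_n}$. Moreover, $\phi_n\to\phi$ in $L^2(D_j)$, and the traces on $\partial B$ converge weakly. So the expression in \eqref{eq:claim} tends to $|a_{0,j}(w,\phi)-\int f\phi|=0$, which proves the claim.

Clearly \eqref{eq:claim} also holds for $W$. For $\phi\in X_\e$, the difference $a_{\e,j}(W,\phi)-a'(W,\phi)$ equals
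\[
\int_{L_\e}(\sigma^\e\nabla W\cdot\nabla\phi-k^2q^\e W\phi)+ik^2\gamma_j\Big(\int_{S_j\setminus K_\e}W\phi-\int_{L_\e}\mu_{\e,j}W\phi\Big).
\]
The first term is $o(1)\|\phi\|_\e$, and \eqref{eq:film} bounds the second.
\end{proof}

\begin{lem}\label{lem:content}
Let $k$ and $f$ be as in Lemma~\textnormal{\ref{lem:cons}}. Suppose that $v\in H^1(\Omega_{\e/2})$ satisfies $a_{\e,j}(v,\phi)=\int f\phi$ for all $\phi\in H^1(B)$ vanishing near $K_{\e/2}$, and that
\[
\int_{L_\e}\Im q^\e|v|^2\leq j\big(1+\|v\|_{L^2(\Omega_\e)}\big).
\]
Then $U=\zeta^2v\in X_\e$ satisfies $\|a_{\e,j}(U,\cdot)-f\|_*=o(1)$.
\end{lem}

\begin{proof}
We may assume that $\e\leq\delta_j$ and $\tau_\e\leq1$. Let $\chi$ be a Lipschitz function equal to $1$ on $\Omega_\e$ and to $0$ near $K_{\e/2}$. Testing the equation with $\chi\phi$ gives
\begin{equation}\label{eq:comm}
a_{\e,j}(\chi v,\phi)-\int f\phi=\int_{L_\e}\sigma^\e\nabla\chi\cdot(v\nabla\phi-\phi\nabla v),\qquad\phi\in X_\e .
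\end{equation}
Put $x=\|\zeta v\|_\e$ and $y=\|v\sqrt{\sigma^\e}\nabla\zeta\|_{L^2(L_\e)}$. Then $y^2\leq16\tau_\e j(1+x)$ by \eqref{eq:zeta}, and $\|\zeta\sqrt{\sigma^\e}\nabla v\|_{L^2(L_\e)}\leq x+y$. Take $\chi=\zeta$ and $\phi=\zeta\bar v$ in \eqref{eq:comm}. We find that Lemma~\ref{lem:stab} applies to $\zeta v$ with $\alpha\leq jx+2xy+y^2$ and $r\leq j$. Hence $x^2\leq M_j(1+x)^{3/2}$, where $M_j$ depends only on $j$ and on the fixed geometry and layer. So $x$ is uniformly bounded and $y=O(\sqrt{\tau_\e})$.

Now take $\chi=\zeta^2$. The right-hand side of \eqref{eq:comm} has modulus at most $\big(2y+8\sqrt{\tau_\e}\,(x+y)\big)\|\phi\|_\e=o(1)\|\phi\|_\e$.
\end{proof}

\subsection{The convergence theorem}

\begin{thm}\label{thm:main}
Let $K_0$ be any scatterer, let $\tilde d$ be as in Section~\textnormal{2}, and let $(\sigma^\e,q^\e)$ be an insulating layer. There are functions $m_\e\in L^\infty(L_\e)$, depending only on these data, with
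\[
m_\e\geq0,\qquad\lim_{\e\to0^+}\int_{L_\e}m_\e=0,
\]
such that the fields $u_\e$ for the layer $(\sigma^\e,q^\e+im_\e)$ have the following properties as $\e\to0^+$. For every $E$, all limits are uniform over the contents in $\mathscr C(E)$.
\begin{enumerate}[\upshape i)]
\item For every $k>0$, the fields $u_\e$ and $u'_\e$ of any two contents satisfy $\|u_\e-u_\e'\|_{H^1(\Omega_\e)}\to0$, uniformly in $d$.
\item For every $k$ and $d$ for which a weak solution $u$ for $K_0$ exists,
\[
\|u_\e-u\|_{H^1(\Omega_\e)}+\|u^\e_\infty(\cdot,d)-u_\infty(\cdot,d)\|_{L^\infty(\Sp)}\to0 .
\]
If $K_0$ is regular, this holds for all $k$ and $d$, uniformly in $d$ and locally uniformly in $k$.
\item For every nonexceptional $k$, hence for almost every $k$, the sound-hard field $u$ satisfies
\[
\sup_{d\in\Sp}\Big(\|u_\e-u\|_{L^2(\Omega_\rho)}+\|u^\e_\infty(\cdot,d)-u_\infty(\cdot,d)\|_{L^\infty(\Sp)}\Big)\to0\qquad\text{for each }\rho\in(0,\e_0].
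\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $s_\e=\int_{L_\e}(|q^\e|+n_\e)$. Adding $(1+s_\e^{-1/2})(|q^\e|+n_\e)$ to $\Im q^\e$ makes the layer lossy, and the added function has integral $s_\e+s_\e^{1/2}\to0$. So we may assume that the layer is lossy.

Choose $\e_j\leq\delta_j$, strictly decreasing to zero, such that all the terms $o(1)$ in Lemmas~\ref{lem:cons} and \ref{lem:content} are at most $\gamma_j\eta_j$ for $\e\leq\e_j$. Define $m_\e=0$ for $\e>\e_1$, and
\[
m_\e=\gamma_j\mu_{\e,j}\qquad\text{for }\e_{j+1}<\e\leq\e_j .
\]
Then $j=j(\e)\to\infty$ and $\int m_\e\leq|S_j|\to0$.

Let $k$ lie in a compact interval and let $f=f_{k,d}$. For small $\e$ we have $k\in I_j$, $\|f\|_{L^2}\leq j$, and $P\leq j$ in \eqref{eq:power}. Thus Lemma~\ref{lem:content} applies to $v=\hat u_\e$. Let $U=\zeta^2\hat u_\e$, and let $w$ and $W$ be as in Lemma~\ref{lem:cons}. Then $U=\hat u_\e$ in $\Omega_\e$, and \eqref{eq:stab2} gives
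\begin{equation}\label{eq:UW}
\|a_{\e,j}(U-W,\cdot)\|_*\leq C\gamma_j\eta_j(1+\|w\|_0),\qquad\|U-W\|_\e\leq C\eta_j(1+\|w\|_0).
\end{equation}

\emph{Proof of \textnormal{i)}.} If $U'$ corresponds to a second content, then $\|a_{\e,j}(U-U',\cdot)\|_*\leq2\gamma_j\eta_j$. Hence $\|U-U'\|_\e\leq C\eta_j$.

\emph{Proof of \textnormal{ii)}.} We have $a_{0,j}(w-\hat u,\phi)=ik^2\gamma_j\int_{S_j}u\phi$. By \eqref{eq:stab2}, $\|w-\hat u\|_0\leq C\|u\|_{L^2(S_j)}$. With \eqref{eq:UW} we obtain
\[
\|u_\e-u\|_{H^1(\Omega_\e)}\leq C\|u\|_{L^2(S_j)}+C\eta_j(1+\|\hat u\|_0)\to0 .
\]
The far-field patterns converge by \eqref{eq:far}. If $K_0$ is regular, $\hat u\in X_0$ depends continuously on $(k,d)$, which gives the uniformity.

\emph{Proof of \textnormal{iii)}.} Here $\|w\|_0$ may be unbounded, and we argue by duality. The constants may now depend also on $k$, $\rho$ and $K_0$. Let $f$ range over a ball of $L^2(\Omega_\rho)$ that contains the unit ball and all $f_{k,d}$. Let $j$ be so large that $\rho_j\leq\rho$ and $j$ exceeds the radius of this ball. Put $z_j=k^2(1+i\gamma_j)$ and $y=\Res(z_j)f$.

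Since $k$ is nonexceptional, $y$ is bounded in $L^2$ on compact subsets of $G$, and hence in $H^1$ near $\partial B$. The identity $\int_G(|\nabla y|^2-z_j|y|^2)=\int f\bar y$ then yields $\gamma_j\|y\|_0^2\leq C$. For $\phi\in X_0$ we have
\[
e(\phi):=a_{0,j}(y,\phi)-\int f\phi=ik^2\gamma_j\int_{D_j}y\phi+\big\langle(T_{\sqrt{z_j}}-T_k)y,\phi\big\rangle,
\]
so that $\|e\|_*\leq C\gamma_j(\|y\|_{L^2(D_j)}+1)\leq C\sqrt{\gamma_j}$. Therefore Lemma~\ref{lem:stab} applies to $y$ with $\alpha+r^2\leq C$. Its second inequality gives $\gamma_j\|y\|^2_{L^2(D_j)}\leq C\eta_j$. As $\gamma_j\leq\eta_j$, the bound on $e$ improves to
\[
\|e\|_*\leq C\sqrt{\gamma_j\eta_j}.
\]
For $w=A_j^{-1}f$ we have $a_{0,j}(y-w,\cdot)=e$. Hence, by \eqref{eq:stab2},
\begin{equation}\label{eq:w}
\|w\|_0\leq\|y\|_0+C\gamma_j^{-1}\|e\|_*\leq C\gamma_j^{-1/2}.
\end{equation}

Now let $f=f_{k,d}$. Let $f'$ be in the unit ball of $L^2(\Omega_\rho)$, and let $w'$ and $W'$ correspond to $f'$ as in Lemma~\ref{lem:cons}. By symmetry and \eqref{eq:w},
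\[
\Big|\int f'(y-w)\Big|=|a_{0,j}(y-w,w')|=|e(w')|\leq C\sqrt{\eta_j}.
\]
Similarly, by \eqref{eq:UW}, \eqref{eq:w} and Lemma~\ref{lem:cons},
\[
\Big|\int f'(U-W)\Big|\leq\|a_{\e,j}(U-W,\cdot)\|_*\|W'\|_\e+\|a_{\e,j}(W',\cdot)-f'\|_*\|U-W\|_\e\leq C\eta_j .
\]
Taking the supremum over $f'$ and recalling that $\|W-w\|_{H^1(\Omega_\e)}\leq\eta_j$, we obtain
\[
\|\hat u_\e-\Res(z_j)f_{k,d}\|_{L^2(\Omega_\rho)}\leq C\sqrt{\eta_j}.
\]
Finally, $\Res(z_j)f_{k,d}\to\hat u$ in $L^2(\Omega_\rho)$ uniformly in $d$, and \eqref{eq:far} controls the far-field patterns.
\end{proof}

\subsection{Layers that are left unchanged}

Under \eqref{eq:sob} no absorption has to be added. In this way we recover the convergence in \cite{LLRU} for lossy layers, in $H^1$ and locally uniformly in $k$. This uniformity is needed in Section~5.

\begin{prop}\label{prop:sob}
If \eqref{eq:sob} holds and the layer is lossy, then $K_0$ is regular and Theorem~\textnormal{\ref{thm:main}\,ii)} holds with $m_\e=0$.
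\end{prop}

\begin{proof}
By H\"older's inequality, $\|v\|^2_{L^2(K_\rho\setminus K_\e)}\leq C|K_\rho\setminus K_0|^{1-2/p}\|v\|^2_{H^1(\Omega_\e)}$. Letting $\e\to0^+$ shows that $K_0$ is regular. Fix $j$, and take $\rho_j$ so small that the factor on the right is at most $\eta_j$. Then the first inequality in \eqref{eq:two} holds without \eqref{eq:film}. Hence Lemmas~\ref{lem:stab} and \ref{lem:content} hold with $\mu_{\e,j}=0$. The proof of Lemma~\ref{lem:cons}, applied to the undamped forms and to $w=\hat u$, gives $W$ with $\|W-\hat u\|_{H^1(\Omega_\e)}=o(1)$ and $\|a_\e(W,\cdot)-f_{k,d}\|_*=o(1)$. Now \eqref{eq:stab2}, with $j$ large but fixed, gives $\|\zeta^2\hat u_\e-W\|_\e=o(1)$.
\end{proof}

Without \eqref{eq:sob}, the following remains true for every lossy layer.

\begin{thm}\label{thm:mean}
Let $K_0$ be regular, let the layer be lossy, and let $I\subset(0,\infty)$ be a compact interval. For every $E$ there are functions $\omega_\e$, tending to zero in $L^1(I)$, such that
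\[
\|u^\e_\infty(\cdot,d)-u_\infty(\cdot,d)\|_{L^2(\Sp)}\leq\omega_\e(k)
\]
for all small $\e$, all $k\in I$, all $d$, and all contents in $\mathscr C(E)$ with $H=0$.
\end{thm}

\begin{proof}
Put $\mathcal A(v)=k\big(\int_{L_\e}\Im q^\e|v|^2\big)^{1/2}$.

\emph{Step 1: a fixed source and a sound-soft core.} Fix a real $f\in L^2(B\setminus\overline{B_R})$. For $\e\geq0$, $\Re z>0$ and $\Im z\geq0$, let $w_\e(z)\in X_\e$ solve $a_\e(w_\e,\cdot)=f$ with $k=\sqrt z$. These problems are of Fredholm type. For real $z$, uniqueness holds by the arguments of Section~2. For $\Im z>0$ we have $\Im(zq^\e)\geq\min\{\Re z,\Im z\}|q^\e|$, and the energy identity in the whole space gives uniqueness. It also gives
\[
\|w_\e(z)\|_\e\leq C\|f\|_{L^2}/\Im z
\]
for $0<\Im z\leq1$, locally uniformly in $\Re z$. Thus $w_\e$ is holomorphic and continuous up to the real axis. For $\Im z>0$, testing with $\zeta y$ and using \eqref{eq:mosco} shows that $w_\e(z)\rightharpoonup w_0(z)$ in each $H^1(\Omega_\delta)$, $\delta>0$.

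Let $\Phi_\e(z)$ be either $\int fw_\e(z)$ or a spherical harmonic coefficient of $w_\e(z)|_{\partial B}$. Given $\varphi\in C_c^\infty(0,\infty)$, put $\tilde\varphi(\lambda+it)=(\varphi(\lambda)+it\varphi'(\lambda))\vartheta(t)$, where $\vartheta\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then $|\bar\partial\tilde\varphi|\leq C|t|$, and Green's formula gives
\[
\int\Phi_\e\varphi\,d\lambda=2i\iint_{t>0}\Phi_\e\,\bar\partial\tilde\varphi\,d\lambda\,dt .
\]
So these integrals are bounded by $C\|f\|_{L^2}$, and they tend to $\int\Phi_0\varphi\,d\lambda$ by dominated convergence. For $z=\lambda=k^2$ we have $\Im\int fw_\e=k\|\F w_\e\|^2+\mathcal A(w_\e)^2$, without the last term if $\e=0$. Hence
\[
\int\varphi\,\big(k\|\F w_\e\|^2+\mathcal A(w_\e)^2\big)\,d\lambda\to\int\varphi\,k\|\F w_0\|^2\,d\lambda .
\]
In particular, $\F w_\e$ is bounded in $L^2_{loc}((0,\infty)\times\Sp)$. Its spherical harmonic coefficients are those of the trace multiplied by smooth functions of $k$, so it converges weakly to $\F w_0$. Taking $\varphi\geq0$ and expanding the square, we conclude that
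\[
\|\F w_\e-\F w_0\|+\mathcal A(w_\e)\to0\quad\text{in }L^2(I),
\]
and that the $L^2(I)$ norm of this function is at most $C\|f\|_{L^2}$.

\emph{Step 2: plane waves.} Let $W_d\in X_\e$ solve $a_\e(W_d,\cdot)=f_{k,d}$. Expand $f_{k,d}$ in a real Fourier series on a cube containing $B$, and restrict the series to $B\setminus\overline{B_R}$. By smoothness, its coefficients satisfy $\sum_n\sup_{k\in I,\,d}|c_n(k,d)|<\infty$. Applying Step~1 to each term, we find functions $\theta_\e\to0$ in $L^2(I)$ such that
\[
\|\F W_d-u_\infty(\cdot,d)\|+\mathcal A(W_d)\leq\theta_\e(k)\qquad\text{for all }d .
\]

\emph{Step 3: general contents.} Let $\chi$ be a fixed smooth function of $\tilde d/\e$ that rises from $0$ to $1$ on $[5/8,7/8]$. By \eqref{eq:lossy}, Caccioppoli's inequality inside the layer bounds $\int|\sqrt{\sigma^\e}\nabla v|^2$ over $\{5/8\leq\tilde d/\e\leq7/8\}$ by $C\mathcal A(v)^2$, both for $v=\hat u_\e$ and for $v=W_{d'}$. The undamped form of \eqref{eq:comm} then gives, for every direction $d'$,
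\begin{equation}\label{eq:recip}
\Big|\int f_{k,d'}(\hat u_\e-W_d)\Big|=|a_\e(\chi\hat u_\e-W_d,W_{d'})|\leq C\theta_\e\,\mathcal A(\hat u_\e).
\end{equation}
Since $H=0$ and $\overline{f_{k,d}}=f_{k,-d}$, the imaginary part of \eqref{eq:virt} and \eqref{eq:recip} yield
\[
\tfrac12\mathcal A(\hat u_\e)^2\leq C+\Im\int f_{k,-d}\,\hat u_\e\leq C+k\|\F W_d\|^2+\mathcal A(W_d)^2+C\theta_\e\mathcal A(\hat u_\e).
\]
Thus $\mathcal A(\hat u_\e)\leq C(1+\theta_\e)$. By \eqref{eq:recip} and \eqref{eq:far}, we may take $\omega_\e=C\theta_\e(1+\theta_\e)$.
\end{proof}

\section{Generating sets of full and partial cloaks}

The physical device is the push-forward of the virtual one by a bi-Lipschitz map that blows $K_{\e/2}$ up to the cloaked region and is the identity outside a bounded set. As in \cite[Section~2]{LLRU}, the existence of such maps is a separate requirement on the sets $K_\e$. The push-forward preserves $u_\infty^\e$ and the classes $\mathscr C(E)$, so invisibility can be decided in the virtual space.

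We use the layer of Theorem~\ref{thm:main}. We call the device \emph{invisible at $(k,d)$} if $\|u^\e_\infty(\cdot,d)\|_{L^\infty(\Sp)}\to0$ uniformly over each class $\mathscr C(E)$. Consider the linear space
\[
\mathcal T(K_0)=\Big\{\xi\in\R^N:\ \int_G\xi\cdot\nabla\phi=0\ \text{ for all }\phi\in H^1(G)\text{ with bounded support}\Big\}.
\]
Recall that $K_0$ is \emph{removable for $H^1$} if $|K_0|=0$ and $H^1(G)=H^1(\R^N)$.

\begin{thm}\label{thm:cloak}
For every scatterer $K_0$ and every $d\in\Sp$, the following are equivalent:
\begin{enumerate}[\upshape a)]
\item $d\in\mathcal T(K_0)$;
\item the device is invisible at $(k,d)$ for every $k>0$;
\item the device is invisible at $(k,d)$ for a set of $k$ of positive measure.
\end{enumerate}
If $K_0$ is regular, a single $k$ suffices in \textnormal{c)}. These conditions hold for all $d$ if and only if $K_0$ is removable for $H^1$.
\end{thm}

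\begin{proof}
For $\kappa\in\mathbb C\setminus\{0\}$ and $e_\kappa=e^{i\kappa x\cdot d}$ we have
\[
\nabla e_\kappa\cdot\nabla\phi-\kappa^2e_\kappa\phi=i\kappa\,d\cdot\nabla(e_\kappa\phi).
\]
Hence, for each such $\kappa$, a) is equivalent to
\begin{equation}\label{eq:plane}
\int_G(\nabla e_\kappa\cdot\nabla\phi-\kappa^2e_\kappa\phi)=0\qquad\text{for all }\phi\in H^1(G)\text{ with bounded support}.
\end{equation}
If a) holds, then $u^i$ is a weak solution for every $k$, and Theorem~\ref{thm:main}\,ii) gives b). Clearly b) implies c).

Assume c). By Theorem~\ref{thm:main}\,iii) and Rellich's lemma, the sound-hard field equals $u^i$ in $G$ for a set of $k$ of positive measure. For $g\in C_c^\infty(G)$, the function
\[
z\mapsto\int g\,\big(\Res(z)f_{\sqrt z,d}-\psi e_{\sqrt z}\big)
\]
is holomorphic in the upper half-plane. By Proposition~\ref{prop:lap}, it has nontangential limit zero on a set of positive measure. By Privalov's uniqueness theorem \cite{Koo}, such a function vanishes identically. Thus $\Res(z)f_{\sqrt z,d}=\psi e_{\sqrt z}$, which is \eqref{eq:plane} with $\kappa=\sqrt z$. If $K_0$ is regular, invisibility at one $k$ already shows that the weak solution is $u^i$, which is \eqref{eq:plane} with $\kappa=k$.

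If $K_0$ is removable, then clearly $\mathcal T(K_0)=\R^N$. Conversely, suppose that $\mathcal T(K_0)=\R^N$. Apply the definition to $g\phi$, with $g\in C_c^\infty(\R^N)$ and $\phi\in H^1(G)$. It follows that the extension of $\phi$ by zero lies in $H^1(\R^N)$. For $\phi=\psi$ this gives $\chi_{K_0}\in H^1(\R^N)$, so $|K_0|=0$.
\end{proof}

If the orthogonal projection of $K_0$ onto $d^\perp$ has zero $(N-1)$-dimensional measure, then $d\in\mathcal T(K_0)$, because Sobolev functions are absolutely continuous on almost every line. So every scatterer contained in a hyperplane is invisible from the tangential directions. Every scatterer with $\mathcal H^{N-1}(K_0)=0$ is invisible from all directions, even if its capacity is positive.

\section{Resonators and two counterexamples}

Both examples are built from the spherical caps $\Sigma_{r,t}=\{|x|=r,\ x_N\leq tr\}$, $-1\leq t\leq1$. We take $R=2$, write $u_\infty(\cdot,d;K)$ for the far-field pattern of a regular sound-hard scatterer $K$, and put
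\[
c(k)=2(2\pi/k)^{(N-1)/2}|\Sp|^{-1/2}.
\]
We first show that an arbitrarily small cap can be tuned to scatter by a fixed amount.

\begin{lem}\label{lem:res}
Let $K\subset B_1\setminus\{0\}$ be a regular scatterer, possibly empty, and let $I\subset(0,\infty)$ be a compact interval. For all sufficiently small $r$ and all $k\in I$, there are $t\in(-1,1)$ and $d\in\Sp$ such that
\[
\|u_\infty(\cdot,d;K\cup\Sigma_{r,t})-u_\infty(\cdot,d;K)\|_{L^2(\Sp)}\geq c(k).
\]
\end{lem}

\begin{proof}
Let $Z_t=H^1(B\setminus(K\cup\Sigma_{r,t}))$. Then $Z_{-1}=H^1(B\setminus K)\subset Z_t\subset Z_1$, and $Z_1$ embeds compactly in $L^2$. Let $a$ be the form $a_0$ with integration over $B\setminus(K\cup\partial B_r)$, and put
\[
Y_t=\{v\in Z_t:\ a(v,\phi)=0\text{ for all }\phi\in Z_{-1}\}.
\]
Since $a$ is invertible on $Z_{-1}$, the jump $v\mapsto[v]$ across $\partial B_r$ is an isomorphism of $Y_1$ onto $H^{1/2}(\partial B_r)$. It takes $Y_t$ onto the functions supported in $\Sigma_{r,t}$. For $t>-1$ let
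\[
\lambda(t)=\min\{\Re a(v,\bar v):\ v\in Y_t,\ \|v\|_{L^2}=1\}.
\]
The minimum is attained, by \eqref{eq:T} and compactness.

Since $Y_t=\bigcap_{t'>t}Y_{t'}$ and $Y_{-1}=\{0\}$, compactness also shows that $\lambda$ is right-continuous and that $\lambda(t)\to+\infty$ as $t\to-1$. Moreover, $\bigcup_{t'<t}Y_{t'}$ is dense in $Y_t$. For $t<1$ this is the density of functions supported in the open cap \cite[Theorem~3.29]{McL}. For $t=1$ it holds because a point has zero capacity in $\R^N$. So $\lambda$ is continuous on $(-1,1]$.

We claim that $\lambda(1)<0$. Let $y\in Z_{-1}$ solve $a(y,\phi)=k^2\int_{B_r}\phi$ for all $\phi\in Z_{-1}$. Then $v=\chi_{B_r}+y\in Y_1$ and
\[
a(v,\bar v)=a(v,\chi_{B_r})=-k^2|B_r|-k^2\int_{B_r}y .
\]
The Sobolev inequality near $0$ gives $|\int_{B_r}\phi|\leq C|B_r|^{1-1/p}\|\phi\|_{H^1}$ on $Z_{-1}$, for some $p>2$. Hence $|\int_{B_r}y|\leq C|B_r|^{2-2/p}=o(|B_r|)$, uniformly in $k\in I$. This proves the claim for small $r$.

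So $\lambda(t)=0$ for some $t\in(-1,1)$. Let $v$ now be a minimizer for this $t$. Then $\F v\neq0$, because the complement of $K\cup\Sigma_{r,t}$ is connected. The Hermitian part of $(v,\phi)\mapsto a(v,\bar\phi)$ vanishes for this $v$ and all $\phi\in Y_t$. By \eqref{eq:T} and polarization,
\begin{equation}\label{eq:null}
|a(v,\bar\phi)|\leq k\|\F v\|\,\|\F\phi\|\qquad\text{for all }\phi\in Y_t .
\end{equation}

Choose $d$ with $|\F v(-d)|\geq|\Sp|^{-1/2}\|\F v\|$. Let $\delta\in Y_t$ be the difference of the fields for $K\cup\Sigma_{r,t}$ and for $K$. The reduced field for $K$ lies in $Z_{-1}$, so $\int f_{k,d}v=a(v,\delta)$. Let $\delta^*\in Y_t$ have jump $\overline{[\delta]}$. If the first argument of $a$ lies in $Y_t$, the second enters only through its jump. Therefore
\[
a(v,\delta)=a(v,\overline{\delta^*}),\qquad a(\delta^*,\overline{\delta^*})=a(\delta^*,\delta)=a(\delta,\delta^*)=a(\delta,\bar\delta).
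\]
The imaginary part of the second identity gives $\|\F\delta^*\|=\|\F\delta\|$. By \eqref{eq:far} and \eqref{eq:null},
\[
k\,c(k)\|\F v\|\leq\Big|\int f_{k,d}v\Big|\leq k\|\F v\|\,\|\F\delta\|.\qedhere
\]
\end{proof}

In the next theorem $\tilde d$ is the Euclidean distance. The layer is the one in \cite[Remark~5.2]{LLRU}, and the content is made of the same material:
\begin{equation}\label{eq:hom}
\sigma=\e^2I,\qquad q=(1+i)\e^{-1/2}\qquad\text{in }K_\e .
\end{equation}
This layer satisfies \cite[Assumption~1b)]{LLRU} whenever $|K_\e|=O(\e)$.

\begin{thm}\label{thm:counter}
For every $N\geq2$ there is a countable compact set $K_0$, with one accumulation point and with $|K_\e|=O(\e)$, such that the medium \eqref{eq:hom} satisfies
\[
\limsup_{\e\to0^+}\ \sup_d\|u^\e_\infty(\cdot,d)\|_{L^2(\Sp)}\geq c(k)/2\qquad\text{for every }k>0 .
\]
The set $K_0$ is a regular scatterer of zero capacity, and its sound-hard far-field pattern is zero.
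\end{thm}

\begin{proof}
For a compact $K\subset B_1$, let $V(K,\e,k)=\sup_d\|u^\e_\infty(\cdot,d)\|_{L^2}/c(k)$, where the medium \eqref{eq:hom} fills the closed $\e$-neighborhood of $K$. We need two facts.

First, for fixed $\e$, $V$ is jointly continuous in $K$, for the Hausdorff distance, and in $k$. Indeed, if $K^\nu\to K$, the coefficients converge almost everywhere, since $\{\mathrm{dist}(\cdot,K)=\e\}$ is a null set. They are uniformly bounded and elliptic. By compactness in $B$ and uniqueness for the limit medium, the solutions are bounded in $H^1(B)$ and converge weakly.

Second, let $K$ be the union of a cap $\Sigma=\Sigma_{r,t}$, $|t|<1$, and a finite set. Then $K$ has positive reach. So for small $\e$ the exterior of its $\e$-neighborhood satisfies a cone condition with a fixed cone, and \eqref{eq:sob} holds by \cite[Theorem~5.4]{Ada}. Finite sets do not affect sound-hard scattering. Hence, by Proposition~\ref{prop:sob},
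\[
V(K,\e,k)\to V_0(\Sigma,k):=\sup_d\|u_\infty(\cdot,d;\Sigma)\|_{L^2}/c(k),
\]
locally uniformly in $k$.

We start from $\{0\}$ and add finitely many points at each stage $n=1,2,\dots$. Let $P^0$ be the set obtained before stage $n$. Choose $r_n<2^{-n}$ smaller than all earlier radii and all earlier tolerances $\theta^l$, defined below. We also take it so small that Lemma~\ref{lem:res} applies with $K=\emptyset$ and $I=[1/n,n]$. Since $V_0$ is continuous in $k$, there are finitely many caps $\Sigma^1\supset\dots\supset\Sigma^m$ on $\partial B_{r_n}$ such that $\max_lV_0(\Sigma^l,k)>3/4$ for all $k\in[1/n,n]$.

For $l=1,\dots,m$ in turn, put $K^l=P^{l-1}\cup\Sigma^l$. By the two facts, there are $\e^l<1/n$ and $\theta^l>0$ such that
\[
V(K,\e^l,k)\geq V_0(\Sigma^l,k)-1/4\qquad\text{for all }k\in[1/n,n]
\]
whenever $K$ is within Hausdorff distance $\theta^l$ of $K^l$. Let $P^l$ be the union of $P^{l-1}$ and a finite $\theta^l$-dense subset of $\Sigma^l$. The set $P^m$ is passed to the next stage.

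Let $K_0$ consist of all the chosen points. It accumulates only at $0$. For each stage and each $l$ we have $0\in P^l\subset K_0\subset K^l\cup B_{\theta^l}$, so $K_0$ is within distance $\theta^l$ of $K^l$. Hence for each $k\in[1/n,n]$ there is $\e<1/n$ with $V(K_0,\e,k)\geq1/2$. Finally, $|K_\e|\leq C\e^N+C\e\sum_nr_n^{N-1}=O(\e)$. A countable compact set has connected complement and zero capacity, which gives the last assertion.
\end{proof}

Thus the mean over $k$ cannot be removed from Theorem~\ref{thm:mean}, and $m_\e$ cannot be omitted from Theorem~\ref{thm:main}. With $m_\e$, the same $K_0$ is invisible for all $k$ and $d$, by Theorem~\ref{thm:cloak}. The last example shows that exceptional frequencies do occur.

\begin{prop}
For every $k>0$ there is a scatterer for which $k$ is exceptional.
\end{prop}

\begin{proof}
For a compact $K\subset B_1$, let $\Res_K$ be the Neumann resolvent of its complement. Let $\Psi(K,\gamma)$ be the function $d\mapsto\F\Res_K(k^2+i\gamma)f_{k,d}$, with the norm of $C(\Sp;L^2(\Sp))$. We construct $K^n=\Sigma^1\cup\dots\cup\Sigma^n$ by induction, starting from $K^0=\emptyset$.

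As $K^n$ is regular, there is $\beta_n\in(0,2^{-n})$ such that $\Psi(K^n,\beta_n)$ is within $c(k)/8$ of the far-field pattern of $K^n$. Next, there is $\theta_n\in(0,2^{-n})$, smaller than all earlier radii, such that
\[
\|\Psi(K^n\cup Q,\beta_n)-\Psi(K^n,\beta_n)\|\leq c(k)/8\qquad\text{for every compact }Q\subset B_{\theta_n}.
\]
Indeed, since $\beta_n>0$, the solutions are bounded in $H^1$ independently of $Q$. As $Q$ shrinks to $0$, their weak limits solve the problem for $K^n$, because a point has zero capacity. By Lemma~\ref{lem:res}, we can choose a cap $\Sigma^{n+1}\subset B_{\theta_n}$ that changes the far-field pattern by at least $c(k)$.

The set $K_0=\{0\}\cup\bigcup_n\Sigma^n$ is a scatterer, and $\|\Psi(K_0,\beta_{n+1})-\Psi(K_0,\beta_n)\|\geq c(k)/2$ for all $n$. So $\Psi(K_0,\gamma)$ has no limit as $\gamma\to0^+$.
\end{proof}

\end{document}
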